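# A short proof of the Morinelli–Neeb theorem on Euler elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morinelli and Neeb proved that an Euler element of a simple real Lie algebra is conjugate to its negative exactly when it has an orthogonal partner, and that every orthogonal pair generates $\mathfrak{sl}_2(\mathbb R)$. We give a one-page proof that uses no roots, Cartan decompositions, hermitian real forms or classification. Its two steps hold in every finite-dimensional real Lie algebra. We also prove the accompanying list of Euler elements and the existence of the associated nets of standard subspaces.

## 1. The theorem

Let $\mathfrak g$ be a finite-dimensional real Lie algebra. "Conjugate" means conjugate under $\operatorname{Inn}(\mathfrak g)=\langle e^{\operatorname{ad}\mathfrak g}\rangle$.

An *Euler element* is a nonzero $h\in\mathfrak g$ with $(\operatorname{ad}h)^3=\operatorname{ad}h$. Equivalently, $\operatorname{ad}h$ is diagonalizable with eigenvalues in $\{-1,0,1\}$. Its eigenspaces form a grading
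$$\mathfrak g=\mathfrak g_{-1}(h)\oplus\mathfrak g_0(h)\oplus\mathfrak g_1(h),$$
so $\sigma_h=1-2(\operatorname{ad}h)^2$, which acts by $(-1)^j$ on $\mathfrak g_j(h)$, is an automorphism.

We call $h$ *symmetric* if it is conjugate to $-h$. A pair $(h,x)$ of Euler elements is *orthogonal* if $\sigma_h(x)=-x$, that is, if
$$[h,[h,x]]=x.$$

The following is the main structure theorem of [MN21]. Parts (a) and (b) are Theorem 3.13 there, and part (c) is Theorem 3.10.

**Theorem.** *Let $\mathfrak g$ be a simple real Lie algebra.*

**(a)** *If $(h,x)$ is an orthogonal pair of Euler elements, then $h$ and $x$ are symmetric, they generate a subalgebra isomorphic to $\mathfrak{sl}_2(\mathbb R)$, and $(x,h)$ is orthogonal.*

**(b)** *An Euler element $h$ is symmetric if and only if $(h,x)$ is orthogonal for some Euler element $x$.*

**(c)** *Let $\mathfrak g$ be noncompact. Let $h_1,\dots,h_n$ be the basis dual to the simple restricted roots, in Bourbaki's numbering. The conjugacy classes of Euler elements are represented, without repetition, by*
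$$A_n:\ h_1,\dots,h_n;\quad B_n:\ h_1;\quad C_n:\ h_n;\quad D_n:\ h_1,h_{n-1},h_n;\quad E_6:\ h_1,h_6;\quad E_7:\ h_7.$$
*There are none in types $BC_n,E_8,F_4,G_2$. The symmetric ones are*
$$A_{2m-1}:\ h_m;\quad B_n:\ h_1;\quad C_n:\ h_n;\quad D_n:\ h_1;\quad D_{2m}:\ h_{2m-1},h_{2m};\quad E_7:\ h_7.$$

### Previous proofs

The difficulty lies in (a) and (b). The proof of (a) in [MN21] complexifies $\mathfrak g$ and passes to a hermitian real form. It then uses Harish-Chandra's description of the restricted roots, compares (c) with the list of tube type algebras, and builds a copy of $\mathfrak{sl}_2(\mathbb R)^r$ from strongly orthogonal roots. The proof of (b) uses (c), strongly orthogonal roots and Kaneyuki's explicit root data.

Morinelli, Neeb and Ólafsson developed the root argument in more detail in [MNO23, §3.2]. In [MNO25, Theorem 2.6] they proved a version for arbitrary Lie algebras, for pairs orthogonal in both orders. That proof reduces to the simple case, using Levi decompositions and a five-step analysis of the radical. The recent paper [MNO26] quotes these results.

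Part (b) has two older relatives. One is the characterization of tube type by homomorphisms from $\mathfrak{sl}_2(\mathbb R)$ [Sa80, Cor. III.1.6]. The other is the theorem of Bertram and Neeb [BN04, Theorem 5.5] that the geometry of a 3-graded Lie algebra is self-dual exactly when its Jordan pair has an invertible element. The latter is classification-free. It rests on their theory of transversal filtrations, and its hypothesis is that two affine charts meet, rather than that $h$ is symmetric.

### What is new

The contribution is the proof of (a) and (b) in Section 2.

- For (a), a rotation shows that the defect $h-[x,[x,h]]$ centralizes an ideal.
- For (b), a linear system is solvable at generic points $u$ of the orbit of $h$. Adding the equations at $u$ and $-u$ produces an $\mathfrak{sl}_2$-triple.

Beyond linear algebra and the exponential map, only the inverse function theorem and the identity theorem for analytic functions are used.

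The known results for arbitrary Lie algebras follow with no reduction step (Section 3). We also obtain a statement that I have not found in the literature: in any $\mathfrak g$, a pair orthogonal in just one order generates $\mathfrak{gl}_2(\mathbb R)$.

Part (c) is proved in Section 4, and the net theorems of [MN21] in the appendix. These already had short proofs. I streamline them but claim no new idea there. No result of [MN21] or its sequels is used.

## 2. Proof of (a) and (b)

Call $(k,x)$ an *$\mathfrak{sl}_2$-pair* if $k$ and $x$ are nonzero and
$$[k,[k,x]]=x,\qquad [x,[x,k]]=k.$$
In the next three statements $\mathfrak g$ need not be simple.

**Lemma 1.** *An $\mathfrak{sl}_2$-pair $(k,x)$ generates a subalgebra isomorphic to $\mathfrak{sl}_2(\mathbb R)$. With $z=[k,x]$,*
$$e^{t\operatorname{ad}z}k=(\cos t)\,k-(\sin t)\,x .$$
*In particular, $k,x,-k,-x$ are all conjugate.*

*Proof.* The relations read $[k,x]=z$, $[z,k]=-x$, $[z,x]=k$. The last two give the formula. The same three relations hold for the basis
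$$\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
of $\mathfrak{sl}_2(\mathbb R)$. So the span of $k,x,z$ is a nonzero quotient of this simple algebra. ∎

**Proposition 2.** *Let $(h,x)$ be an orthogonal pair of Euler elements. Put $k=[x,[x,h]]$ and $c=h-k$. Then $(k,x)$ is an $\mathfrak{sl}_2$-pair, and $c$ centralizes an ideal of $\mathfrak g$ containing $x$.*

*Proof.* Since $(\operatorname{ad}x)^3=\operatorname{ad}x$, we have $[x,c]=0$. The automorphism $\sigma_h$ fixes $h$ and negates $x$, so it fixes $k$. This means $[h,k]=0$. Thus $c$ commutes with both $x$ and $k$, and therefore
$$[k,[k,x]]=[h,[h,x]]=x,\qquad [x,[x,k]]=[x,[x,h]]=k .$$
So $(k,x)$ is an $\mathfrak{sl}_2$-pair. By Lemma 1, $k$ is conjugate to $x$, hence is an Euler element.

The automorphism $e^{\pi\operatorname{ad}[k,x]}$ fixes $c$ and negates $k$. Since $c+k=h$ is an Euler element, so is $c-k$. On each of the spaces $\mathfrak g_1(k)$ and $\mathfrak g_{-1}(k)$, these two elements act as $\operatorname{ad}c+1$ and $\operatorname{ad}c-1$, in some order. Hence $\operatorname{ad}c$ is diagonalizable there, and each of its eigenvalues $\lambda$ satisfies
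$$\lambda+1,\ \lambda-1\in\{-1,0,1\}.$$
This forces $\lambda=0$.

Thus $c$ centralizes the subalgebra $\mathfrak n$ generated by $\mathfrak g_1(k)+\mathfrak g_{-1}(k)=[k,\mathfrak g]$. This subalgebra is normalized by itself and by $\mathfrak g_0(k)$, so it is an ideal. It contains $x=[k,[k,x]]$. ∎

Comparing a grading element with the semisimple element of an $\mathfrak{sl}_2$-triple is a familiar device; see for example [EK05].

**Proposition 3.** *Every symmetric Euler element $h$ belongs to an $\mathfrak{sl}_2$-pair $(h,x)$.*

*Proof.* Write $\mathfrak g_j=\mathfrak g_j(h)$, and write $u=u_{-1}+u_0+u_1$ for the corresponding decomposition of $u\in\mathfrak g$. Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $\mathcal O=\operatorname{Ad}(G)h$ be the conjugacy class of $h$. Define
$$A_u:\mathfrak g_{-1}\to\mathfrak g_0,\qquad A_u y=[u_1,y],$$
and let $r$ be the largest rank of $A_u$ for $u\in\mathcal O$. We claim that
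$$u\in\mathcal O,\quad \operatorname{rank}A_u=r\quad\Longrightarrow\quad u_0-h\in\operatorname{im}A_u. \tag{1}$$

By the inverse function theorem, every $g\in G$ near the identity has the form $\exp(y)\exp(v)\exp(a)$ with $y\in\mathfrak g_{-1}$, $v\in\mathfrak g_1$, $a\in\mathfrak g_0$. For such $g$, the element $u=\operatorname{Ad}(g)h=e^{\operatorname{ad}y}(h-v)$ has
$$u_1=-v,\qquad u_0-h=-[y,v]=-A_uy .$$
So, in fixed bases, the augmented matrix $(A_u\mid u_0-h)$ has rank at most $r$ for $g$ near the identity. Its minors of size $r+1$ are analytic functions of $g$ on the connected manifold $G$, so they vanish identically. Wherever $A_u$ itself has rank $r$, the last column must therefore lie in the span of the others. This proves (1).

Choose $u\in\mathcal O$ with $\operatorname{rank}A_u=r$. Since $h$ is symmetric, $-u\in\mathcal O$, and $A_{-u}=-A_u$. Applying (1) to $u$ and to $-u$ gives
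$$u_0-h\in\operatorname{im}A_u,\qquad -u_0-h\in\operatorname{im}A_u .$$
Adding, we find $2h\in\operatorname{im}A_u$. Thus $2h=[e,f]$ with $e=u_1\in\mathfrak g_1$ and some $f\in\mathfrak g_{-1}$. For $x=\frac12(e+f)$ we get
$$[h,[h,x]]=x,\qquad [x,[x,h]]=\tfrac14[e+f,\,f-e]=h. \qquad ∎$$

**Proof of (a).** Since $\mathfrak g$ is simple, the ideal in Proposition 2 is $\mathfrak g$. So $c$ is central, and hence zero. Thus $(h,x)$ is an $\mathfrak{sl}_2$-pair. In particular $(x,h)$ is orthogonal, and Lemma 1 gives the other assertions. ∎

**Proof of (b).** If $h$ has an orthogonal partner, it is symmetric by (a). If $h$ is symmetric, take $x$ from Proposition 3. By Lemma 1 it is conjugate to $h$, so it is an Euler element, and $(h,x)$ is orthogonal. ∎

## 3. Arbitrary Lie algebras

**Corollary 4.** *Let $\mathfrak g$ be any finite-dimensional real Lie algebra.*

1. *For an Euler element $h$, the following are equivalent:*
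   - *(i) $h$ is symmetric;*
   - *(ii) there is an Euler element $x$ with $(h,x)$ and $(x,h)$ orthogonal;*
   - *(iii) $h$ lies in a subalgebra isomorphic to $\mathfrak{sl}_2(\mathbb R)$.*
2. *If $(h,x)$ is orthogonal, then $x$ is symmetric. The subalgebra generated by $h$ and $x$ is isomorphic to $\mathfrak{sl}_2(\mathbb R)$ if $(x,h)$ is orthogonal, and to $\mathfrak{gl}_2(\mathbb R)$ otherwise.*

*Proof.* (1) Proposition 3 and Lemma 1 give (i) ⇒ (ii) ⇒ (iii). An Euler element of $\mathfrak{sl}_2(\mathbb R)$ is a matrix with eigenvalues $\pm\frac12$, so it is conjugate to its negative under $\mathrm{SL}_2(\mathbb R)$. This gives (iii) ⇒ (i).

(2) By Proposition 2 and Lemma 1, $x$ is symmetric and $k,x$ generate a subalgebra $\mathfrak t\cong\mathfrak{sl}_2(\mathbb R)$ commuting with $c$. So $h$ and $x$ generate $\mathfrak t\oplus\mathbb Rc$. Finally, $c=0$ says precisely that $(x,h)$ is orthogonal. ∎

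Both cases in (2) occur. If $(k,x)$ is an $\mathfrak{sl}_2$-pair in $\mathfrak{sl}_2(\mathbb R)$, then the elements $(k,k)$ and $(x,0)$ of $\mathfrak{sl}_2(\mathbb R)^2$ form an orthogonal pair generating $\mathfrak{gl}_2(\mathbb R)$; compare [MNO25, Remark 2.5]. In particular, symmetry of $h$ alone does not force the first case, contrary to the wording of Corollary 3.14 in the arXiv version of [MN21].

The reduction to Levi complements [MN21, Proposition 3.2] is now a consequence rather than an input. Let $\mathfrak g=\mathfrak r\rtimes\mathfrak s$ be a Levi decomposition with projection $q:\mathfrak g\to\mathfrak s$. Malcev's theorem [Bou, Ch. I, §6.8] says that any semisimple subalgebra is carried into $\mathfrak s$ by some $e^{\operatorname{ad}y}$ with $y\in\mathfrak r$. Apply it to the subalgebra in (iii). Since $q\circ e^{\operatorname{ad}y}=q$, we get $e^{\operatorname{ad}y}h=q(h)$. So a symmetric $h$ lies in a Levi complement, is symmetric there, and is conjugate to $q(h)$.

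## 4. Proof of (c)

The classification of 3-gradings is classical [KN64], and we use the usual highest root argument.

Let $\mathfrak a$ be a maximal abelian subspace in the noncompact part of a Cartan decomposition. Its restricted root system is irreducible. We use two standard facts [He78, Chs. VII, IX]:

- Every ad-diagonalizable element is conjugate to exactly one element of the closed positive chamber of $\mathfrak a$.
- Two elements of $\mathfrak a$ are conjugate exactly when they lie in one Weyl group orbit.

Let $\theta=\sum m_j\alpha_j$ be the highest root. For $h$ in the closed positive chamber, the eigenvalues of $\operatorname{ad}h$ are $0$ and the values of the roots at $h$, and the largest is $\theta(h)$. So $h$ is an Euler element exactly when all $\alpha_j(h)$ are integers and $\theta(h)=1$. This means $h=h_j$ with $m_j=1$. The coefficients [Bou, Ch. VI] give the first list:

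| Type | $(m_j)$ | Type | $(m_j)$ |
|---|---|---|---|
| $A_n$ | $1,\dots,1$ | $E_6$ | $1,2,2,3,2,1$ |
| $B_n$ | $1,2,\dots,2$ | $E_7$ | $2,2,3,4,3,2,1$ |
| $C_n$ | $2,\dots,2,1$ | $E_8$ | $2,3,4,6,5,4,3,2$ |
| $D_n$ | $1,2,\dots,2,1,1$ | $F_4$ | $2,3,4,2$ |
| $BC_n$ | $2,\dots,2$ | $G_2$ | $3,2$ |

It remains to decide symmetry.

- **$B_n$, $C_n$, $E_7$.** There is only one class of Euler elements, so it is stable under negation.
- **$A_n$.** The Weyl group permutes $n+1$ coordinates. The vector $h_j$ has $j$ coordinates equal to $\frac{n+1-j}{n+1}$, and the others equal $-\frac j{n+1}$. So it is symmetric exactly when $2j=n+1$.
- **$D_n$.** The Weyl group acts by permutations and even sign changes. So $h_1=(1,0,\dots,0)$ is symmetric. The vectors $h_{n-1},h_n=\frac12(1,\dots,1,\mp1)$ are symmetric exactly when $n$ is even.
- **$E_6$.** A root reflection changes an Euler element by an integer multiple of a coroot. So if $h$ is symmetric, $2h$ lies in the coroot lattice. In the basis of simple coroots, $h_1=\frac13(4,3,5,6,4,2)$ and $h_6=\frac13(2,3,4,6,5,4)$. Neither is symmetric. ∎

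## Appendix. The associated nets

We prove Theorem 4.12, Proposition 4.16 and Theorem 4.23 of [MN21]. The construction is that of Brunetti, Guido and Longo [BGL02], with the twists introduced in [MN21].

**Setting.** Let $G$ be a Lie group with a continuous homomorphism $\varepsilon:G\to\{\pm1\}$. Write $G^\uparrow$ for the kernel and $G^\downarrow$ for its complement. Let $C\subset\mathfrak g$ be a pointed closed convex cone, possibly $\{0\}$, with $\operatorname{Ad}(g)C=\varepsilon(g)C$.

An *Euler wedge* is a pair $W=(x,\sigma)$ of an Euler element $x$ and an involution $\sigma\in G^\downarrow$ with $\operatorname{Ad}\sigma=\sigma_x$. The group acts by
$$g.W=(\varepsilon(g)\operatorname{Ad}(g)x,\ g\sigma g^{-1}).$$
The wedges $W_1\le W$ are those of the form $\exp(y_+)\,g_0\exp(y_-).W$, where $y_\pm\in\pm C\cap\mathfrak g_{\pm1}(x)$ and $g_0\in G^\uparrow$ fixes $W$.

Let $\alpha$ be a central element of $G^\uparrow$ that is inverted by conjugation with $G^\downarrow$. Put $\alpha*(x,\sigma)=(x,\alpha\sigma)$ and $W^{\prime\alpha}=(-x,\alpha\sigma)$.

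Let $U$ be a strongly continuous representation of $G$, unitary on $G^\uparrow$ and antiunitary on $G^\downarrow$. Assume the spectral condition (HK3): $-i\,\partial U(y)\ge0$ for $y\in C$. For $W=(x,\sigma)$ write
$$U(\exp tx)=e^{itK},\qquad J=U(\sigma),\qquad \Delta=e^{-2\pi K},\qquad \mathsf N(W)=\operatorname{Fix}(J\Delta^{1/2}).$$
Since $J$ commutes with $e^{itK}$, we have $J\Delta J=\Delta^{-1}$. For any such pair, $\operatorname{Fix}(J\Delta^{1/2})$ is a standard subspace with modular objects $(\Delta,J)$, and its symplectic complement, denoted by a prime, has modular objects $(\Delta^{-1},J)$ [Lo08]. So the Bisognano–Wichmann property (HK5), $\Delta^{-it/2\pi}=U(\exp tx)$, holds by construction.

**Theorem 5.** *The net $\mathsf N$ has the following properties.*

1. *Covariance (HK2): $\mathsf N(g.W)=U(g)\mathsf N(W)$ for $g\in G$.*
2. *Isotony (HK1): $W_1\le W$ implies $\mathsf N(W_1)\subset\mathsf N(W)$.*
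3. *Twisted locality and duality (HK4, HK6): for each $\alpha$ there is a unitary $Z$ commuting with $U(G^\uparrow)$ such that $Z^2=U(\alpha)$ and $JZJ=Z^{-1}$. Every such $Z$ satisfies $\mathsf N(W^{\prime\alpha})=Z\,\mathsf N(W)'$.*
4. *Twisted covariance and modular reflection (HK7, HK8): setting $U^\alpha(g)=ZU(g)$ for $g\in G^\downarrow$ extends $U|_{G^\uparrow}$ to a representation of $G$. It satisfies $U^\alpha(\sigma)=ZJ$ and $U^\alpha(g)\mathsf N(W)=\mathsf N(\alpha*g.W)$ for $g\in G^\downarrow$.*

*Such nets exist for every Lie algebra containing an Euler element.*

*Proof.* (1) Conjugation by $U(g)$ carries the operators $K,J$ of $W$ to those of $g.W$.

(2) We use the standard strip argument; compare [Da96] and [BGL02, Theorem 3.2]. By (1), it suffices to show that $T=U(\exp y_\pm)$ maps $\mathsf N(W)$ into itself. Write $U(\exp ty_\pm)=e^{\pm itP}$ with $P\ge0$. Then
$$F(s):=e^{isK}Te^{-isK}=\exp(\pm ie^{\pm s}P).$$
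The right side is bounded and strongly continuous on the strip $0\le\operatorname{Im}s\le\pi$, and holomorphic inside. Also $F(i\pi)=T^{-1}=JTJ$, because $\sigma_x(y_\pm)=-y_\pm$.

By the spectral theorem, $\xi\in\mathsf N(W)$ exactly when $s\mapsto e^{isK}\xi$ has a bounded continuous extension to this strip, holomorphic inside, with value $J\xi$ at $i\pi$. In that case $e^{isK}T\xi=F(s)e^{isK}\xi$ also has such an extension, with value $JT\xi$ at $i\pi$. So $T\xi\in\mathsf N(W)$.

(3) Let $Z$ be a Borel square root of $U(\alpha)$. It commutes with $U(G^\uparrow)$. Since $J$ is antiunitary and $JU(\alpha)J=U(\alpha)^*$, it commutes with the spectral projections of $U(\alpha)$. Hence $JZJ=Z^{-1}$.

Any $Z$ with these properties commutes with $K$, is inverted by all of $U(G^\downarrow)$, and satisfies $ZU(\sigma)Z^{-1}=U(\alpha\sigma)$. Therefore
$$Z\,\mathsf N(W)=\mathsf N(\alpha*W)\qquad\text{for every wedge }W. \tag{2}$$
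Apply this to $\mathsf N(-x,\sigma)=\mathsf N(W)'$.

(4) The commutation relations of $Z$ make $U^\alpha$ a representation. The rest follows from covariance and equation (2).

For existence, take $G^\uparrow$ simply connected, integrate $\sigma_x$ to an involution $\sigma$, and put $G=G^\uparrow\rtimes\{1,\sigma\}$. Let $V$ be any unitary representation of $G^\uparrow$ satisfying (HK3), for example the regular representation with $C=\{0\}$. Choose a conjugation $I$ on its space, and set
$$U(g)=V(g)\oplus IV(\sigma g\sigma)I,\qquad U(\sigma)(\xi,\eta)=(I\eta,I\xi).$$
This is a representation of the required kind. ∎

Axiom (HK4) of [MN21] also asks that some $W^{\prime\alpha}$ lie in the orbit $G^\uparrow.W$. This is a condition on the orbit alone. For connected $G^\uparrow$ it holds exactly when $x$ is symmetric. Necessity is clear. Conversely, if $g\in G^\uparrow$ and $\operatorname{Ad}(g)x=-x$, put $\alpha=g\sigma g^{-1}\sigma$. Then $\operatorname{Ad}\alpha=\sigma_{-x}\sigma_x=1$, so $\alpha$ is central in $G^\uparrow$. Moreover $\sigma\alpha\sigma=\alpha^{-1}$ and $g.W=W^{\prime\alpha}$.
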